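\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=6em]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\setlist[enumerate]{label=(\roman*)}
\numberwithin{equation}{section}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{coro}[theo]{Corollary}
\newtheorem{theointro}{Theorem}
\renewcommand{\thetheointro}{\Alph{theointro}}
\theoremstyle{definition}
\newtheorem{exam}[theo]{Example}
\newtheorem{rema}[theo]{Remark}
\newcommand{\C}{\mathbf{C}}
\newcommand{\R}{\mathbf{R}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\Q}{\mathbf{Q}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\tK}{\widetilde{\mathcal{K}}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\bG}{\boldsymbol{\Gamma}}
\newcommand{\hG}{\widehat{\Gamma}}
\newcommand{\pr}[2]{\langle #1,#2\rangle}
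\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\Eff}{Eff}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\title{Quantum monodromy for quasi-symmetric representations of reductive groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We compute the monodromy of the quasimap quantum connection for GIT quotients of quasi-symmetric representations of arbitrary connected reductive groups. We show that the connection extends over the stringy K\"ahler moduli space and that, in the Gamma-integral structure, its parallel transport is induced by the magic window equivalences of Halpern-Leistner--Sam. Orbifold quotients, resonant parameters and the non-equivariant limit are included.
\end{abstract}

\section*{Introduction}

\subsection*{Magic windows}
A representation $V$ of a connected reductive group $G$ is \emph{quasi-symmetric} if its weights on each line through the origin add up to zero. \v{S}penko and Van den Bergh introduced this condition in order to construct non-commutative resolutions~\cite{SV17}. It holds for every self-dual representation, and in particular for the representation spaces of symmetric quivers.

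Halpern-Leistner and Sam~\cite{HS} proved that, under a genericity hypothesis, the Deligne--Mumford GIT quotients $X_\ell$ of $V$ are derived equivalent. The equivalences pass through categories $\cW_C$ generated by explicit vector bundles, called \emph{magic windows}. They form a local system of categories on the complement $\cK$ of a toric arrangement, which serves as the stringy K\"ahler moduli space.

\subsection*{Quantum connections}
Each $X_\ell$ also has a quantum connection, defined a priori only near a large radius limit. Iritani's Gamma-integral structure~\cite{Ir} labels its flat sections by K-theory classes. Mirror symmetry predicts that the connection extends over $\cK$ and that its parallel transport is induced by derived equivalences. In the version of Hori and Romo~\cite{HR}, the flat sections are Mellin--Barnes integrals, the \emph{hemisphere partition functions}, and windows are singled out by the convergence of these integrals.

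For the local system of~\cite{HS}, the comparison with a differential equation was carried out for tori in~\cite{SV22}. For non-abelian $G$, the proofs known to us concern the wall-crossing of a Grassmann flop~\cite{LSW,PSW}. We establish the prediction for every pair $(G,V)$ to which~\cite{HS} applies.

\subsection*{Results of the present article}
Let $T\subset G$ be a maximal torus of rank $r$, with Lie algebra $\ft$, cocharacter lattice $N$, Weyl group $W$ and roots $\Phi$. Let $\beta_1,\dots,\beta_n$ be the weights of $V$ and let $m=(m_j)$ be the equivariant parameters of an auxiliary torus. For a virtual representation $E$ of $G$ and $f\in\C[\ft]^W$, put
\[
Z_f(E;\zeta)=\frac1{|W|}\int_{iN_\R} f(s)\,\ch_E(s)\,e^{\pr{\kappa-2\pi i\zeta}{s}}\,
\frac{\prod_j\Gamma(m_j+\pr{\beta_j}{s})}{\prod_{\alpha\in\Phi}\Gamma(\pr{\alpha}{s})}\,\frac{ds}{(2\pi i)^r}.
\]
Here $\zeta$ is the K\"ahler parameter and $\kappa$ is the constant~\eqref{eq:kappa}. Write $K_m$ for equivariant K-theory specialised at $\exp(2\pi im)$. The first result has no non-resonance hypothesis.

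\begin{theointro}[=Theorem~\ref{th:mono}]
Suppose that all $m_j$ are positive. The families $(Z_f(E))_f$, for $E$ in a magic window, continue analytically along every path in $\cK$. The local system which they span is isomorphic, via $E\mapsto Z(E)$, to the one obtained by applying $K_m$ to the local system of magic windows.
\end{theointro}

The second result identifies this local system with the quantum one. Let $I^\ell_f$ be the quasimap $I$-function of $X_\ell$ with insertion $f$ and let $IX_\ell$ be the inertia stack.

\begin{theointro}[=Theorem~\ref{th:HC}+Corollary~\ref{co:main}+Theorem~\ref{th:noneq}]
Suppose that $m$ is positive and small.
\begin{enumerate}
\item In the large radius region of $X_\ell$, the series $I^\ell_f$ converges and
\[
Z_f(E)=\int_{IX_\ell} I^\ell_f\,\hG\,\ch(E).
\]
\item The functions $I^\ell_f$ continue along every path $\gamma$ and span the cohomology of $IX_\ell$ at every point. If $\gamma$ ends in the large radius region of $X_{\ell'}$ and $\Xi_\gamma$ is the corresponding window equivalence, then
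\[
\int_{IX_\ell}(\gamma_*I^\ell_f)\,\hG\,\ch(E)=\int_{IX_{\ell'}}I^{\ell'}_f\,\hG\,\ch(\Xi_\gamma E).
\]
\item For objects with proper support which are equivariant for the homotheties, the formula in (ii) holds also at $m=0$.
\end{enumerate}
\end{theointro}

The quantum connection in this article is the quasimap one, namely the D-module generated by the $I^\ell_f$. It is the pull-back of the Dubrovin connection under the mirror map whenever the mirror theorem for big $I$-functions applies. That theorem is known when the auxiliary torus has isolated fixed points and isolated one-dimensional orbits~\cite{CK,CCK}; we neither use nor extend it. We do not treat the second groupoid action of~\cite{HS}, on hyperk\"ahler quotients.

\subsection*{Related works}
For tori, Borisov--Horja~\cite{BH} and Coates--Iritani--Jiang~\cite{CIJ} matched analytic continuation across a wall with a Fourier--Mukai functor, and Aleshkin--Liu~\cite{AL} expressed central charges as hemisphere partition functions. These works do not assume quasi-symmetry. \v{S}penko--Van den Bergh~\cite{SV22} computed the whole monodromy for quasi-symmetric tori at non-resonant parameters, using the Mellin--Barnes bases of Beukers~\cite{Be}. They also identified the perverse extension across the discriminant, which we do not consider.

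Priddis--Shoemaker--Wen~\cite{PSW} and Lutz--Shafi--Webb~\cite{LSW} treated Grassmann flops by abelianisation, which is also our method. Eager--Hori--Knapp--Romo~\cite{EHKR} recently formulated, on physical grounds, a grade restriction rule for non-abelian models; it uses the same integral and the same shift of highest weights by $\rho$. The idea of bending the contour is due to Hori--Romo~\cite{HR}. The piecewise linear contours of \S\ref{ss:cont} make it rigorous in any rank and across all walls at once. For the parallel problem on Nakajima varieties, see~\cite[\S3.2]{Ok} and~\cite[\S1.3.3]{QL}.

\subsection*{Organisation}
Part~I is algebraic. We fix the geometry in \S\ref{s:qs}. In \S\ref{s:win} we recall the window theorem and describe the K-theory of $X_\ell$ in terms of $T$.

Part~II is analytic. We study the abelian integrals in \S\ref{s:MB} and deduce Theorem~A in \S\ref{s:mono}. We compare with $I$-functions in \S\ref{s:I} and pass to the non-equivariant limit in \S\ref{s:noneq}.

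\part{Magic windows}

\section{Reminder on quasi-symmetric representations}\label{s:qs}

\subsection{The zonotope}
Let $G$ be a connected complex reductive group. We keep the notation $T,r,\ft,N,W,\Phi$. Let $M$ be the character lattice of $T$, let $\Phi^+$ be a system of positive roots and let $\rho$ be their half-sum. Fix $W$-invariant euclidean norms on $M_\R$ and $N_\R$.

Let $V$ be a quasi-symmetric representation whose weights $\beta_1,\dots,\beta_n$ span $M_\R$. Put
\[
h(y)=\tfrac14\sum_j|\pr{\beta_j}{y}|\quad(y\in N_\R),\qquad \Delta=\tfrac12\sum_j[0,\beta_j].
\]
Since $\sum_j\beta_j=0$, the function $h$ is the support function of $\Delta$. The hyperplanes $\beta_j^\perp$ cut $N_\R$ into a complete fan $\Sigma$. Let $\Lambda\subset N$ be the set of primitive generators of its rays. As $h$ is linear on each cone, $u$ lies in the interior $\Delta^\circ$ if and only if $\pr u\lambda<h(\lambda)$ for all $\lambda\in\Lambda$.

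We call $\ell\in M_\R$ \emph{generic} if $\pr\ell\lambda\ne0$ for all $\lambda\in\Lambda$; equivalently, if $\ell$ lies in no proper subspace spanned by weights. As in~\cite{HS}, \emph{we assume that $M_\R^W$ contains a generic element.}

\subsection{GIT quotients}
A vector $v$ lies in the $T$-semistable locus $V_T^{ss}(\ell)$ if $\ell$ belongs to the cone spanned by the weights occurring in $v$. For $\ell\in M^W_\R$, put $V^{ss}(\ell)=\bigcap_{g\in G}gV_T^{ss}(\ell)$. If $\ell$ is generic, then
\[
X_\ell=[V^{ss}(\ell)/G],\qquad Y_\ell=[V_T^{ss}(\ell)/T]
\]
are smooth Deligne--Mumford stacks, proper over the respective affine quotients~\cite[\S2]{HS}.

\subsection{The K\"ahler moduli space}
We write elements of $M_\C$ as $\zeta=\delta+i\ell$ with $\delta,\ell$ real. Put
\[
\tK=\{\zeta\in M^W_\C\;;\;\pr{\zeta-\rho}{\lambda}\notin h(\lambda)+\Z\ \text{ for all }\lambda\in\Lambda\},\qquad \cK=\tK/M^W.
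\]
The connected components of $\tK\cap M_\R^W$ are the \emph{chambers}. For a chamber $C$ and $\delta\in C$, the set
\[
L_C=(\rho+M)\cap(\delta+\Delta)
\]
is $W$-stable, independent of $\delta$ and contained in $\delta+\Delta^\circ$. For generic $\ell\in M_\R^W$, the \emph{large radius region} $\Omega_\ell\subset\tK$ is the set of $\delta+i\ell'$ such that $\delta\in M_\R^W$ and $\ell'$ lies in the same component of the generic locus of $M^W_\R$ as $\ell$. These regions are convex and their union is dense.

\begin{exam}
Let $G=GL_k$ and $V=\mathfrak{gl}_k^{\oplus a}\oplus\C^k\oplus(\C^k)^*$ with $a\ge1$. One of the two quotients is a vector bundle over a non-commutative Hilbert scheme. Up to sign, $\Lambda$ consists of the indicator vectors of the non-empty subsets of $\{1,\dots,k\}$. In the coordinate $q=e^{2\pi i\zeta}$, the space $\cK$ is the complement in $\C^\times$ of the solutions of $q^l=(-1)^{(a+1)l(k-l)+l}$ for $1\le l\le k$.
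\end{exam}

\section{Reminder on magic windows}\label{s:win}

\subsection{Equivariant parameters}
Let $F$ be a torus which acts on $V$, commutes with $G$ and contains the homotheties. Choose a basis of $V$ consisting of weight vectors for $T\times F$. For $m\in\operatorname{Lie}F$, let $m_j$ be its eigenvalues and put
\[
z_j(s)=m_j+\pr{\beta_j}{s},\qquad s\in\ft .
\]
The group $W$ permutes the functions $z_j$. We call $m$ \emph{positive} if all $m_j$ are real and positive. For an $F$-equivariant category, $K_m$ denotes $K_0\otimes_{R(F)}\C$, where $R(F)\to\C$ is evaluation at $\exp(2\pi im)$.

Let $e^u$ denote the function $s\mapsto e^{2\pi i\pr us}$ and let $\C[\rho+M]$ be the span of the $e^u$ for $u\in\rho+M$. Taking characters identifies $K_m([V/G])$ with $R=\C[M]^W$; we write $\ch_E$ for the function attached to $E$. Put $\mathsf D=\sum_w\sgn(w)e^{w\rho}$. By Weyl's formula, $E\mapsto\mathsf D\ch_E$ identifies $R$ with the anti-invariant part of $\C[\rho+M]$.

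\subsection{The window theorem}
Let $\cW_C\subset D^b_F([V/G])$ be the triangulated subcategory generated by the bundles $\mathcal O_V\otimes V(\chi)$, with $\chi$ dominant and $\chi+\rho\in L_C$, and by their twists by characters of $F$.

\begin{theo}[Halpern-Leistner--Sam]\label{th:HS}
For every chamber $C$ and every generic $\ell\in M_\R^W$, the restriction $\res_\ell:\cW_C\to D^b_F(X_\ell)$ is an equivalence. The bundles $\mathcal O_V\otimes V(\chi)$ with $\chi+\rho\in L_C$ form an $R(F)$-basis of $K_0(\cW_C)$.
\end{theo}

Without $F$, the equivalence is~\cite[Theorem 3.2]{HS}, stated there with a polytope whose dominant part is that of $\Delta-\rho$. The sum of these bundles is a tilting bundle on $X_\ell$~\cite[\S4]{HS}. The equivariant statement follows from this. Indeed, the endomorphism algebra has finite global dimension, and the homotheties grade it non-negatively with semisimple part in degree zero. So finitely generated $F$-equivariant modules have finite minimal projective resolutions, and $K_0$ is free on the twists of the indecomposable projectives.

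Let $\gamma(C,\ell,C')$ be the path $\delta\to\delta+i\ell\to\delta'+i\ell\to\delta'$, where $\delta\in C$ and $\delta'\in C'$. Such paths and the translations by $\chi\in M^W$ generate the fundamental groupoid of $\cK$. The \emph{local system of magic windows}~\cite[\S6]{HS} assigns to them the functors
\begin{equation}\label{eq:functors}
\res_\ell^{-1}\circ\res_\ell:\cW_C\to\cW_{C'},\qquad -\otimes\C_\chi:\cW_C\to\cW_{C+\chi}.
\end{equation}
For a path $\gamma$ in $\tK$ from $\Omega_\ell$ to $\Omega_{\ell'}$, we write $\Xi_\gamma:D^b_F(X_\ell)\to D^b_F(X_{\ell'})$ for the resulting equivalence.

\begin{rema}
The arrangement of~\cite{HS} may omit some of our hyperplanes. Their space then contains $\cK$ as the complement of a hypersurface. The induced map of fundamental groups is surjective, so nothing is lost by working on $\cK$. The opposite sign convention for $\ell$ amounts to complex conjugation.
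\end{rema}

\subsection{The kernel of restriction}
For generic $\ell\in M_\R$, let $J_\ell\subset\C[\rho+M]$ be the span of the elements
\begin{equation}\label{eq:SR}
e^u\prod_{\pr{\beta_j}{\lambda}>0}(1-e^{-2\pi iz_j}),\qquad u\in\rho+M,\quad\lambda\in N_\R,\quad\pr\ell\lambda>0.
\end{equation}

\begin{lemm}\label{le:ker}
For generic $\ell\in M^W_\R$, the kernel of $\res_\ell:R\to K_m(X_\ell)$ is $\{E\;;\;\mathsf D\ch_E\in J_\ell\}$.
\end{lemm}
\begin{proof}
Denote the latter space by $J'$. The $T$-unstable locus is the union of the subspaces $V^{\lambda\le0}$ with $\pr\ell\lambda>0$, and the products in~\eqref{eq:SR} are their Koszul classes. By excision, $K_m(Y_\ell)=\C[M]/e^{-\rho}J_\ell$. Theorem~\ref{th:HS} for the group $T$ therefore gives
\[
\C[\rho+M]=J_\ell\oplus\bigoplus_{u\in L_C}\C e^u.
\]
Both summands are $W$-stable. Taking anti-invariants, we get $R=J'\oplus K_m(\cW_C)$. As $\res_\ell$ is injective on $K_m(\cW_C)$, it suffices to show that it kills $J'$.

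Let $B$ be the Borel subgroup with negative roots and let $E\in J'$. The class $p=e^{-\rho}\mathsf D\ch_E$ vanishes on $Y_\ell$. Hence it vanishes on $[V^{ss}(\ell)/T]$, and also on $[V^{ss}(\ell)/B]$, which has the same K-theory. By the Borel--Weil--Bott theorem, its direct image on $X_\ell$ is the restriction of
\[
\mathsf D^{-1}\sum_w\sgn(w)\,w(e^\rho p)=|W|\ch_E.
\]
Thus $\res_\ell E=0$.
\end{proof}

\part{Hemisphere partition functions}

\section{Mellin--Barnes integrals for the torus}\label{s:MB}
In this section $\zeta$ ranges over all of $M_\C$ and, unless stated otherwise, $m$ is any element of $\R_{>0}^n$. Put
\begin{equation}\label{eq:kappa}
\kappa=-\sum_{\beta_j\ne0}(\log|\beta_j|)\,\beta_j\in M_\R^W,\qquad \bG(s)=e^{\pr\kappa s}\prod_j\Gamma(z_j(s)).
\end{equation}
The same shift appears in Kite's description of the discriminant, see~\cite{SV22}. For $S\subset\{1,\dots,n\}$, put $\Pi_S=\prod_{j\notin S}(1-e^{-2\pi iz_j})$. The function $\Pi_S\bG$ has poles only where $z_j\in\Z_{\le0}$ for some $j\in S$.

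\subsection{A uniform estimate}
\begin{lemm}\label{le:stir}
Let $m$ range over a compact subset of $\C^n$ and let $\varepsilon>0$. There is a constant $c$ such that
\[
|(\Pi_S\bG)(x+iy)|\le c\,(1+|x|+|y|)^c\exp2\pi\Bigl(-h(y)+\sum_{j\notin S}|\pr{\beta_j}y|\Bigr)
\]
whenever $z_j(x+iy)$ is at distance at least $\varepsilon$ from $\Z_{\le0}$ for all $j\in S$.
\end{lemm}
\begin{proof}
Zero weights contribute bounded factors. We group the other weights according to the line which they span. On one line, write $\beta_j=b_je$ with $|e|=1$ and put $v=\pr e{x+iy}$. Then $\sum b_j=0$. Replacing $e$ by $-e$ if necessary, we assume $\re v\ge0$. The factor attached to this line is bounded when $v$ is bounded, so we assume that $|v|$ is large.

By the reflection formula, the factor of $\bG$ attached to the line is
\[
\prod_j|b_j|^{-b_jv}\cdot\frac{\prod_{b_j>0}\Gamma(m_j+b_jv)}{\prod_{b_j<0}\Gamma(1-m_j-b_jv)}\cdot\prod_{b_j<0}\frac{\pi}{\sin\pi z_j}.
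\]
For $b>0$ and bounded $a$, Stirling's formula gives
\[
\log\Gamma(a+bv)=bv(\log v+\log b-1)+O(\log|v|).
\]
Since $\sum b_j=0$, the product of the first two terms is $O(|v|^c)$.

If $b_j<0$ and $j\in S$, then $z_j$ stays away from all integers, so $1/\sin\pi z_j=O(e^{-\pi|\im z_j|})$. If $b_j<0$ and $j\notin S$, then $|(1-e^{-2\pi iz_j})/\sin\pi z_j|\le2e^{\pi|\im z_j|}$. If $b_j>0$ and $j\notin S$, then $|1-e^{-2\pi iz_j}|\le2e^{2\pi|\im z_j|}$. We conclude by observing that, on each line, $\sum_{b_j<0}|\pr{\beta_j}y|=\frac12\sum_j|\pr{\beta_j}y|$.
\end{proof}

\subsection{Contours}\label{ss:cont}
A \emph{contour} is a continuous map $\phi:N_\R\to N_\R$ which is affine on each of finitely many polyhedra covering $N_\R$. We put
\[
\int_\phi\omega=\frac1{(2\pi i)^r}\int_{N_\R}\omega(\phi(y)+iy)\det(i+d\phi)\,dy,
\]
where $N$ has covolume one for $dy$. We call $\phi$ \emph{$S$-admissible} if, for some $a\ge0$,
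\begin{equation}\label{eq:adm}
\pr{\beta_j}{\phi(y)}\ge-a\,|\pr{\beta_j}y|\qquad\text{for all }j\in S,\ y\in N_\R.
\end{equation}
Along such a contour, $z_j$ stays at distance at least $m_j/\sqrt{1+a^2}$ from $\Z_{\le0}$ for $j\in S$.

Our integrands are
\begin{equation}\label{eq:omega}
\omega(s)=f(s)\,p(s)\,e^{-2\pi i\pr\zeta s}\,\bG(s),\qquad f\in\C[\ft],\quad p\in\C[\rho+M].
\end{equation}
Suppose that $p$ is divisible by $\Pi_S$. As long as the $z_j$ with $j\in S$ stay away from $\Z_{\le0}$, Lemma~\ref{le:stir} gives
\begin{equation}\label{eq:bound}
|\omega(x+iy)|\le c\,(1+|x|+|y|)^c\exp2\pi\bigl(\pr\ell x+\theta(y)\bigr).
\end{equation}
Here $\theta(y)=b|y|$, with $b$ depending only on $p$ and $\delta$. If $S=\{1,\dots,n\}$ and $p=e^u$, we may take instead $\theta(y)=\pr{\delta-u}y-h(y)$. We call $\phi$ \emph{convergent} if $\pr\ell{\phi(y)}+\theta(y)\le-\varepsilon|y|$ for some $\varepsilon>0$ and all $y$.

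\begin{lemm}\label{le:stokes}
Two $S$-admissible contours which are convergent for the same $\theta$ give the same value of $\int_\phi\omega$.
\end{lemm}
\begin{proof}
Both conditions are convex in $\phi$, so they hold uniformly along the linear homotopy. Apply Stokes' theorem to the closed form $\omega\,ds$ on the part $|y|\le\varrho$ of the homotopy. The boundary piece $|y|=\varrho$ has polynomial volume, so by~\eqref{eq:bound} its contribution tends to $0$ as $\varrho\to\infty$.
\end{proof}

\subsection{Analytic continuation}
For $u\in\rho+M$, consider the cut domain
\[
U_u=\{\zeta\in M_\C\;;\;\pr{\zeta-u}\lambda\notin[h(\lambda),+\infty)\ \text{ for all }\lambda\in\Lambda\}.
\]
It is star-shaped about each point of $u+\Delta^\circ$ and contains every $\zeta$ whose imaginary part is generic.

\begin{prop}\label{pr:cut}
For $p=e^u$, the integral of~\eqref{eq:omega} over the contour $\phi=0$ converges when $\delta\in u+\Delta^\circ$. It extends to a holomorphic function $\Psi(f,e^u;\zeta)$ on $U_u$, which is continuous in $m$.
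\end{prop}
\begin{proof}
Subdivide $\Sigma$ into a simplicial fan with the same rays. Given $\zeta\in U_u$, we can choose real numbers $a_\lambda$ such that
\[
a_\lambda\pr\ell\lambda+\pr{\delta-u}\lambda-h(\lambda)<0\qquad\text{for all }\lambda\in\Lambda.
\]
If $\delta\in u+\Delta^\circ$, we can take $a_\lambda=0$. Let $\phi$ be linear on each simplicial cone, with $\phi(\lambda)=a_\lambda\lambda$.

Each $\beta_j$ has constant sign on each cone. Hence $|\pr{\beta_j}{\phi(y)}|\le(\max_\lambda|a_\lambda|)\,|\pr{\beta_j}y|$, and $\phi$ is admissible for all $j$. The function $\pr\ell{\phi(y)}+\pr{\delta-u}y-h(y)$ is linear on each cone and negative on the rays, so $\phi$ is convergent. The same contour works in a neighbourhood of $(\zeta,m)$. By Lemma~\ref{le:stokes}, the integral does not depend on the choice of the $a_\lambda$.
\end{proof}

We define $\Psi(f,p;\zeta)$ by linearity, on the intersection of the $U_u$ for $u$ in the support of $p$. Suppose that $\ell$ is generic. For large $a$, the contour with $a_\lambda=-a\sgn\pr\ell\lambda$ is convergent for any prescribed $\theta$ and computes $\Psi(f,p;\zeta)$. We call it the \emph{standard contour}.

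\subsection{Vanishing and non-degeneracy}
\begin{prop}\label{pr:van}
If $\ell$ is generic and $p\in J_\ell$, then $\Psi(f,p;\delta+i\ell)=0$.
\end{prop}
\begin{proof}
We may assume that $p$ is the element~\eqref{eq:SR}. It is divisible by $\Pi_S$ for $S=\{j\;;\;\pr{\beta_j}\lambda\le0\}$. Let $\phi$ be the standard contour. For $\tau\ge0$, the contour $\phi-\tau\lambda$ is convergent and satisfies~\eqref{eq:adm} for this $S$, with the same constant $a$. By Lemma~\ref{le:stokes}, it computes $\Psi(f,p;\zeta)$. By~\eqref{eq:bound}, the integral is $O((1+\tau)^ce^{-2\pi\tau\pr\ell\lambda})$. Let $\tau\to\infty$.
\end{proof}

\begin{prop}\label{pr:nondeg}
Let $p$ be supported in $\delta_0+\Delta^\circ$ for some $\delta_0\in M_\R$, and let $\zeta_0$ be a point of the domain of $\Psi(-,p;-)$. If $\Psi(f,p;\zeta_0)=0$ for all $f\in\C[\ft]$, then $p=0$.
\end{prop}
\begin{proof}
Differentiating in the direction $\xi\in M_\C$ multiplies $f$ by $-2\pi i\xi$. Thus the Taylor series of $\Psi(1,p;-)$ at $\zeta_0$ vanishes. Since $\Delta=-\Delta$, the domain is star-shaped about $\delta_0$, so the function vanishes identically. On $\delta_0+iM_\R$ it is, up to a constant, the Fourier transform of the integrable function $y\mapsto p(iy)\,e^{2\pi\pr{\delta_0}y}\,\bG(iy)$. As $\bG$ has no zero, $p=0$.
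\end{proof}

\section{The monodromy of hemisphere partition functions}\label{s:mono}
From now on $m\in\operatorname{Lie}F$ is positive and $\zeta\in M_\C^W$. Put $\varpi=\prod_{\alpha\in\Phi^+}\alpha$. The reflection formula gives
\[
\varpi\,\mathsf D=(-2\pi i)^{|\Phi^+|}\prod_{\alpha\in\Phi}\Gamma(\alpha)^{-1}.
\]
The integral of the introduction, together with its continuation, is therefore
\begin{equation}\label{eq:Z}
Z_f(E;\zeta)=\frac{(-2\pi i)^{-|\Phi^+|}}{|W|}\,\Psi(f\varpi,\mathsf D\ch_E;\zeta),\qquad f\in\C[\ft]^W,\ E\in R.
\end{equation}
We view $Z(E)=(Z_f(E))_f$ as a section of the sheaf $\mathcal F$ of linear maps from $\C[\ft]^W$ to holomorphic functions. It is defined on every $\Omega_\ell$. If $E\in K_m(\cW_C)$, then $\mathsf D\ch_E$ is supported in $L_C$, so $Z(E)$ is defined on
\[
U_C=\tK\cap\bigcap_{u\in L_C}U_u.
\]
This connected open set contains the tube $C+iM^W_\R$ and all the $\Omega_\ell$.

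\begin{lemm}\label{le:cover}
The sets $U_C$ cover $\tK$. If $E\in K_m(\cW_C)$ and $Z(E)$ vanishes at one point of $U_C$, then $E=0$.
\end{lemm}
\begin{proof}
Let $\zeta=\delta+i\ell\in\tK$ and choose a chamber $C$ whose closure contains $\delta$. For $u\in L_C$ and $\lambda\in\Lambda$ we have $\pr{\delta-u}\lambda\le h(\lambda)$. If equality held and $\pr\ell\lambda=0$, then $\zeta$ would not lie in $\tK$. Hence $\zeta\in U_C$.

For the second assertion, a change of variables gives $\Psi(wf,e^{wu};w\zeta)=\Psi(f,e^u;\zeta)$ for $w\in W$. This holds first when $\delta\in u+\Delta^\circ$, and then on $U_u$ by continuation. Since $p=\mathsf D\ch_E$ is anti-invariant and $\zeta$ is invariant, $\Psi(f,p;\zeta)$ depends only on the anti-invariant part of $f\in\C[\ft]$. That part lies in $\varpi\,\C[\ft]^W$. So $\Psi(f,p;\zeta)=0$ for all $f$, and Proposition~\ref{pr:nondeg} applies.
\end{proof}

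\begin{theo}\label{th:mono}
Let $m$ be positive. There is an $M^W$-invariant local system $\cS\subset\mathcal F$ on $\tK$ with the following properties:
\begin{enumerate}
\item for each chamber $C$, the map $E\mapsto Z(E)$ is an isomorphism $K_m(\cW_C)\to\cS(C+iM_\R^W)$;
\item on $\Omega_\ell$, the section $Z(E)$ depends only on $\res_\ell E$, and this yields an isomorphism $K_m(X_\ell)\to\cS(\Omega_\ell)$;
\item $Z(E\otimes\C_\chi;\zeta+\chi)=Z(E;\zeta)$ for $\chi\in M^W$;
\item a non-zero germ of $\cS$ has non-zero value at its base point.
\end{enumerate}
In particular, $\cS$ descends to $\cK$ and its parallel transport is induced by the functors~\eqref{eq:functors}.
\end{theo}
\begin{proof}
Let $\cS_C$ be the constant subsheaf of $\mathcal F|_{U_C}$ formed by the $Z(E)$ with $E\in K_m(\cW_C)$. By Lemma~\ref{le:cover}, its stalks are isomorphic to $K_m(\cW_C)$ and it satisfies (iv).

By Lemma~\ref{le:ker} and Proposition~\ref{pr:van}, the map $E\mapsto Z(E)|_{\Omega_\ell}$ on $R$ factorises through $K_m(X_\ell)$. By Theorem~\ref{th:HS}, $\cS_C(\Omega_\ell)$ is thus the whole image of $K_m(X_\ell)$, and does not depend on $C$. Every connected component of $U_C\cap U_{C'}$ meets some $\Omega_\ell$. By the identity theorem, $\cS_C$ and $\cS_{C'}$ agree on that component.

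The $\cS_C$ therefore glue to a local system satisfying (i), (ii) and (iv). Property (iii) holds because the two integrands are equal. Finally, $\gamma(C,\ell,C')$ passes from the tube over $C$ to $\Omega_\ell$ and then to the tube over $C'$. By (i) and (ii), transport along it is $\res_\ell^{-1}\circ\res_\ell$.
\end{proof}

\begin{rema}
One may take $m_j=1$ for all $j$. Then $K_m$ is ordinary complexified K-theory, and the theorem realises the non-equivariant representation of~\cite{HS} as a monodromy representation. These parameters are resonant.
\end{rema}

\section{Comparison with $I$-functions}\label{s:I}
Fix a generic $\ell\in M^W_\R$. We drop it from the notation for $X$ and $Y$, and we let $\zeta\in\Omega_\ell$.

\subsection{Reminder on inertia stacks}
For $g\in T$ of finite order, let $W_g$ be its stabiliser in $W$ and put
\[
X^g=[V^{ss}(\ell)^g/Z_G(g)],\qquad Y^g=[V_T^{ss}(\ell)^g/T],\qquad e_g=\prod_{\alpha\in\Phi,\ \alpha(g)=1}\alpha .
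\]
Then $IX=\bigsqcup_{g\in T/W}X^g$. Let $H_m$ denote $F$-equivariant cohomology specialised at $m$. We use three standard facts.
\begin{enumerate}
\item The Kirwan map $\C[\ft]^{W_g}\to H_m(X^g)$ is surjective~\cite{Ki}. By the localisation theorem, its target is supported at points $s$ where the $\beta_j$ with $z_j(s)=0$ span $M_\R$, so that $|s|=O(|m|)$. Hence a $W_g$-invariant function which is holomorphic near $(s,m)=(0,0)$ defines a class for small $m$. The same holds for $Y^g$.
\item The zero locus of a positive $m$ on $X^g$ or $Y^g$ is proper, since it lies over the vertex of the affine quotient. Localisation therefore defines integrals, which depend continuously on $m$ and give perfect pairings on $H_m$.
\item Martin's formula~\cite{Ma} holds: for $a\in\C[\ft]^{W_g}$,
\begin{equation}\label{eq:martin}
\int_{X^g}a=\frac1{|W_g|}\int_{Y^g}a\,e_g .
\end{equation}
\end{enumerate}
Martin's proof passes through a flag bundle over $X^g$ which embeds in $Y^g$ as the zero locus of a transverse section. Both maps are proper and equivariant for the compact form of $F$, so the proof applies to localised integrals of stacks. If $Z_G(g)$ is disconnected, one applies it to the neutral component and divides by $|\pi_0Z_G(g)|$.

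\subsection{The residue formula for the torus}
In this subsection we use the full diagonal torus $(\C^\times)^n$ in place of $F$. Let $\cB$ be the set of subsets $\sigma\subset\{1,\dots,n\}$ such that $(\beta_j)_{j\in\sigma}$ is a basis of $M_\R$ whose cone contains $\ell$. Put
\[
\Eff=\{d\in N_\Q\;;\;\text{for some }\sigma\in\cB,\ \pr{\beta_j}d\in\Z_{\ge0}\text{ for all }j\in\sigma\},\qquad g_d=\exp(-2\pi id).
\]
The set $\Eff$ is $W$-stable, the $g_d$ take finitely many values on it, and $\pr{\im\zeta}d\ge\varepsilon|d|$ for $d\in\Eff$, locally uniformly in $\zeta$. For $\omega$ as in~\eqref{eq:omega}, put
\[
\Theta^g(s)=\prod_{\beta_j(g)=1}z_j(s)\cdot\sum_{d\in\Eff,\ g_d=g}\omega(s-d).
\]
Apply~\eqref{eq:bound} with $S=\{j\;;\;\beta_j(g)\ne1\}$ and with $\Pi_Sp$ in place of $p$. It shows that the term indexed by $d$ is holomorphic on a fixed complex ball about $(s,m)=(0,0)$, and is $O((1+|d|)^ce^{-2\pi\pr{\im\zeta}d})$ there. So the series converges uniformly on this ball.

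\begin{prop}\label{pr:res}
For small $m\in\R_{>0}^n$, we have $\Psi(f,p;\zeta)=\sum_{g\in T}\int_{Y^g}\Theta^g$.
\end{prop}
\begin{proof}
Both sides are continuous in $m$. We may thus assume that, at each $s\in\ft$, the weights $\beta_j$ with $z_j(s)\in\Z$ are linearly independent; this excludes only countably many hyperplanes.

\emph{Step 1.} We compute the right-hand side by localisation. The fixed points of $Y^g$ are indexed by those $\sigma\in\cB$ with $\beta_j(g)=1$ for all $j\in\sigma$. The point $\sigma$ has an automorphism group of order $D_\sigma=|\det(\beta_j)_{j\in\sigma}|$. Restriction to it is evaluation at the solution of $z_j=0$, $j\in\sigma$. Its tangent weights are the $z_j$ with $j\notin\sigma$ and $\beta_j(g)=1$. The term indexed by $d$ contributes only if $\pr{\beta_j}d\ge0$ for all $j\in\sigma$. The right-hand side is therefore
\begin{equation}\label{eq:ressum}
\sum_{\sigma\in\cB}\frac1{D_\sigma}\sum_{k\in\Z_{\ge0}^\sigma}\Bigl[\omega\prod_{j\in\sigma}(z_j+k_j)\Bigr]_{z_j=-k_j,\ j\in\sigma}.
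\end{equation}

\emph{Step 2.} We claim that $\C[\rho+M]$ is spanned by $J_\ell$ and the multiples of the $\Pi_\sigma$, $\sigma\in\cB$. By the Nullstellensatz, it suffices to show that the $\Pi_\sigma$ and the products in~\eqref{eq:SR} have no common zero. Given $s$, let $\sigma=\{j\;;\;z_j(s)\in\Z\}$. If $\ell$ lies in the cone of the corresponding weights, then $\sigma\in\cB$ by genericity, and $\Pi_\sigma(s)\ne0$. Otherwise there is $\lambda$ with $\pr\ell\lambda>0$ and $\pr{\beta_j}\lambda\le0$ for $j\in\sigma$. The corresponding product~\eqref{eq:SR} does not vanish at $s$.

\emph{Step 3.} Let $p$ be the element~\eqref{eq:SR}. Every $\sigma\in\cB$ contains some $j$ with $\pr{\beta_j}\lambda>0$, so~\eqref{eq:ressum} vanishes. So does $\Psi(f,p;\zeta)$, by Proposition~\ref{pr:van}, since $J_{\im\zeta}=J_\ell$.

\emph{Step 4.} Let $p$ be divisible by $\Pi_\sigma$. Then only $\sigma$ contributes to~\eqref{eq:ressum}. Define a contour by $\pr{\beta_j}{\phi(y)}=-a|\pr{\beta_j}y|$ for $j\in\sigma$. It is $\sigma$-admissible. As $\im\zeta$ is a strictly positive combination of these $\beta_j$, it is convergent for large $a$. By Lemma~\ref{le:stokes}, it computes $\Psi(f,p;\zeta)$.

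In the coordinates $(z_j)_{j\in\sigma}$, this contour is the product of the boundaries of the wedges $\re z_j\le m_j-a|\im z_j|$, each of which winds positively about $\Z_{\le0}$. For large $a$, the exponent in~\eqref{eq:bound} is at most $-\varepsilon|s|$ on the product of the wedges. Cut each wedge along $\re z_j=-k-\frac12$, apply the residue theorem in each variable and let $k\to\infty$. We obtain the $\sigma$-term of~\eqref{eq:ressum}, with $1/D_\sigma$ as the Jacobian.
\end{proof}

\subsection{The $I$-function and the Gamma class}
We return to $m\in\operatorname{Lie}F$. Put $t=\kappa-2\pi i\zeta$. For $a\in\Q$, with $\{\cdot\}$ the fractional part, put
\[
P_a(z)=\frac{\Gamma(z-a)}{\Gamma(z+\{-a\})}=\frac{\prod_{k\le0}(z-k)}{\prod_{k\le a}(z-k)},\qquad k\in a+\Z.
\]
For $f\in\C[\ft]^W$, the component of $I_f=I^\ell_f$ on $X^g$ is
\[
I_f^g(s)=\sum_{d\in\Eff,\ g_d=g}e^{\pr t{s-d}}\,f(s-d)\,\frac{\prod_jP_{\pr{\beta_j}d}(z_j(s))}{\prod_{\alpha\in\Phi}P_{\pr\alpha d}(\pr\alpha s)}.
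\]
This is the quasimap $I$-function with insertion $f$, in the form computed by Webb~\cite{We23,We24}, with $q^d=e^{-\pr td}$ and with the loop parameter set to $-1$. Webb assumes that the centralisers $Z_G(g)$ are connected; in general we take the formula as the definition.

For $\mu\in M$, define $\vartheta_g(\mu)\in(0,1]$ by $e^{2\pi i\vartheta_g(\mu)}=\mu(g)$. The components of $\hG$ and $\ch(E)$ on $X^g$ are
\[
\hG^g=\frac{\prod_j\Gamma(z_j(s)+\vartheta_g(\beta_j))}{\prod_{\alpha\in\Phi}\Gamma(\pr\alpha s+\vartheta_g(\alpha))},\qquad
\ch^g(E)=\operatorname{tr}\bigl(g\,e^{2\pi is},E\bigr).
\]
Thus $\hG$ is Iritani's Gamma class~\cite{Ir}, pulled back by the involution of $IX$. Up to a constant, $\int_{IX}I_f\,\hG\,\ch(E)$ is the pairing of $I_f$ with the element of the Gamma-integral structure attached to $E$.

\begin{theo}\label{th:HC}
For $\zeta\in\Omega_\ell$, the series $I_f^g$, summed by $W_g$-orbits, converges to a $W_g$-invariant holomorphic function on a fixed ball about $(s,m)=(0,0)$. For small positive $m$ and every $E\in R$,
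\[
Z_f(E;\zeta)=\int_{IX}I_f\,\hG\,\ch(E).
\]
\end{theo}
\begin{proof}
Let $\omega=f\ch_E\,e^{\pr ts}\prod_j\Gamma(z_j)/\prod_\alpha\Gamma(\alpha)$. By \S\ref{s:mono}, it has the form~\eqref{eq:omega}. The definition of $P_a$ and the relation $z\Gamma(z)=\Gamma(z+1)$ give, term by term,
\begin{equation}\label{eq:theta}
\Theta^g=e_g\,I^g_f\,\hG^g\,\ch^g(E).
\end{equation}
Take first $E=1$. The sum of the terms of $\Theta^g$ over a $W_g$-orbit is holomorphic and $W_g$-invariant. If $\alpha(g)=1$, it vanishes on the hyperplane $\alpha=0$, because each term contains the factor $\sin\pi\pr\alpha{s-d}$ with $\pr\alpha d\in\Z$. The reflection $s_\alpha$ lies in $W_g$, so the vanishing is of order at least two. Each orbit sum is thus divisible by $e_g$. Division by $e_g$ preserves locally uniform convergence and $\hG^g$ is a unit. This proves the first assertion.

By~\eqref{eq:Z}, Proposition~\ref{pr:res}, \eqref{eq:theta} and~\eqref{eq:martin},
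\[
Z_f(E;\zeta)=\frac1{|W|}\sum_{g\in T}\int_{Y^g}\Theta^g=\sum_{g\in T/W}\frac1{|W_g|}\int_{Y^g}\Theta^g=\sum_{g\in T/W}\int_{X^g}I_f^g\,\hG^g\,\ch^g(E).\qedhere
\]
\end{proof}

\subsection{The monodromy of the quantum connection}
\begin{coro}\label{co:main}
Let $m$ be positive and small.
\begin{enumerate}
\item The map $E\mapsto\hG\ch(E)$ is an isomorphism $K_m(X_\ell)\to H_m(IX_\ell)$.
\item The functions $I^\ell_f$ continue along every path $\gamma$ in $\tK$ which starts in $\Omega_\ell$. Their continuations $\gamma_*I^\ell_f$ span $H_m(IX_\ell)$ at every point.
\item If $\gamma$ ends in $\Omega_{\ell'}$, then for all $f$ and $E$,
\[
\int_{IX_\ell}(\gamma_*I^\ell_f)\,\hG\,\ch(E)=\int_{IX_{\ell'}}I_f^{\ell'}\,\hG\,\ch(\Xi_\gamma E).
\]
\end{enumerate}
\end{coro}
\begin{proof}
The map in (i) is injective by Theorems~\ref{th:HC} and~\ref{th:mono}\,(ii). The map $s\mapsto g\,e^{2\pi is}$ identifies a neighbourhood of $0$ in $\ft/W_g$ with a neighbourhood of $g$ in $T/W$. These neighbourhoods can be chosen disjoint for the finitely many $g\in T/W$ involved. Hence $R=\C[T/W]$ surjects onto $\bigoplus_gH_m(X^g)$, which proves (i).

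Since the pairing is perfect, (i) identifies $H_m(IX_\ell)$ with the dual of $K_m(X_\ell)$. By Theorem~\ref{th:HC}, $I_f^\ell$ becomes the functional $E\mapsto Z_f(E)$. Now (ii) and (iii) follow from Theorem~\ref{th:mono}; the spanning assertion is its property (iv).
\end{proof}

In other words, consider the flat bundle $\cS^\vee\otimes\mathcal O$ on $\cK$. It is generated by global sections indexed by $f\in\C[\ft]^W$, and on $\Omega_\ell$ these sections are the $I^\ell_f$. It thus extends the quantum connections of all the $X_\ell$ simultaneously.

\section{The non-equivariant limit}\label{s:noneq}
Let $F=\C^\times$ be the group of homotheties, so that all $m_j$ equal one number $m$. Let $E\in D^b_F(X_\ell)$ have proper support. By localisation, $\int_{IX_\ell}I^\ell_f\,\hG\,\ch(E)$ is meromorphic on a disc about $m=0$, with no pole except possibly at $0$. It has no pole at $0$ either, because $\ch(E)$ is compactly supported. Let $Z^0_f(E)$ be its value at $m=0$, the non-equivariant central charge. It is a holomorphic function on $\Omega_\ell$.

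An equivariant object has proper support if and only if a power of the augmentation ideal of $\C[V]^G$ acts on it by zero. The window equivalences are $\C[V]^G$-linear, so they preserve this condition.

\begin{theo}\label{th:noneq}
The function $Z_f^0(E)$ continues along every path $\gamma$ in $\tK$ which starts in $\Omega_\ell$. If $\gamma$ ends in $\Omega_{\ell'}$, the continuation is $Z^0_f(\Xi_\gamma E)$.
\end{theo}
\begin{proof}
Let $C$ be a chamber and let $\widetilde E\in\cW_C$ restrict to $E$. Its character is entire in $m$. We show that $Z_f(\widetilde E)$ extends holomorphically to a neighbourhood of $U_C\times\{m=0\}$.

Let $O$ be a relatively compact connected open subset of $U_C$ which contains a closed ball $B\subset\Omega_\ell$. Over the closure of $O$, the contours of Proposition~\ref{pr:cut} can be chosen to satisfy~\eqref{eq:adm} with a single constant $a$. Put $\varepsilon_1=1/(2\sqrt{1+a^2})$. For any $m_0>0$, these contours stay away from the poles for all complex $m$ with $|m-m_0|\le\varepsilon_1m_0$. By Lemma~\ref{le:stir}, $Z_f(\widetilde E)$ is holomorphic and bounded there. Write it as $\sum_kc_k(\zeta)(m-m_0)^k$. Cauchy's inequalities give
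\[
\sup_O|c_k|=O\bigl((\varepsilon_1m_0)^{-k}\bigr),\qquad\sup_B|c_k|=O(\varepsilon_2^{-k}).
\]
The second bound comes from Theorem~\ref{th:HC}, and $\varepsilon_2>0$ is independent of $m_0$ when $m_0$ is small.

Let $Q\subset O$ be compact. By the two-constants theorem, there is $\eta\in(0,1]$ such that
\[
\sup_Q|c|\le(\sup_B|c|)^\eta\,(\sup_O|c|)^{1-\eta}
\]
for every bounded holomorphic function $c$ on $O$. On $Q$, the radius of convergence of the series is thus at least $\varepsilon_2^\eta(\varepsilon_1m_0)^{1-\eta}$. This exceeds $m_0$ when $m_0$ is small, which gives the extension.

By Theorem~\ref{th:HC} and the identity theorem in $m$, the value of the extension at $m=0$ restricts to $Z^0_f(\res_{\ell'}\widetilde E)$ on each $\Omega_{\ell'}$. These functions on the sets $U_C$ glue exactly as in the proof of Theorem~\ref{th:mono}, and the result follows.
\end{proof}

\end{document}
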